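# When Does Waiting Pay in a Dynamic Matching Market?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents of finitely many types arrive to a market, have random pairwise match utilities, and abandon without warning. We prove that if the hazard rates of patience are nonincreasing, then in a large market it is asymptotically optimal, among all online policies, to match on arrival using fixed age-dependent prices. The guarantee is uniform over all utility distributions with finite mean, and the hazard-rate condition is necessary. For exponential patience we give a formula for the optimal value. It shows that the utility threshold policy of Blanchet, Reiman, Shah, Wein and Wu is asymptotically optimal among all online policies, which they left open. Finally, for markets of any size with exponential patience, we give a polynomial-time $(5/9-\varepsilon)$-approximation of the optimal online policy. The best previous ratio was $1/2$.

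## 1. Introduction

### 1.1 Model

There are finitely many types. Agents of type $i$ arrive according to independent Poisson processes with rates $\lambda_i>0$. Put $\Lambda=\sum_i\lambda_i$.

Each agent has an independent patience time, with hazard rate $h_i(s)$ at age $s$. Throughout, $h_i$ is continuous and $0<h_-\le h_i\le h_+<\infty$. *Exponential patience* means $h_i\equiv\mu_i$. An unmatched agent leaves when its patience expires, and the planner gets no warning.

A newcomer of type $j$ draws an independent observed context $\xi$, whose law may depend on $j$. Given $\xi$, its utilities with the agents present are drawn independently. Its utility $U_{ij}\ge0$ with an agent of type $i$ has distribution function $F_{ij}(\cdot\mid\xi)$. We assume only that $EU_{ij}<\infty$. Utilities are observed and do not change afterwards. Incompatible pairs have utility $0$, and the context allows correlated utilities.

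The market starts empty. An *online policy* may match any two waiting agents at any time, using the whole history and independent randomization. Let $W(t)$ be the expected utility collected by time $t$. The *value* of the policy is $\limsup_{t\to\infty} W(t)/t$, and $\mathrm{OPT}$ is the supremum of all values. A policy is *arrival-only* if every match is made at the arrival time of one of its two agents.

A *price policy* is given by bounded, continuous, nondecreasing functions $p_i(s)\ge0$. A newcomer of type $j$ has *surplus* $U-p_i(s)-p_j(0)$ with a waiting agent of type $i$, age $s$ and utility $U$. It is matched to the agent of largest surplus if that surplus is positive, and otherwise it waits. The policy may act on an arbitrarily small random perturbation of the utilities, which in particular breaks ties. Let $\mathrm{PRICE}$ be the supremum of the values of price policies.

### 1.2 Previous results

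**Random utilities.** Blanchet et al. [10] study one buyer type and one seller type, with exponential patience and arrival rates proportional to $n$. For light-tailed utilities they find a policy that is asymptotically optimal among arrival-only policies. For heavy tails they optimize within families of threshold policies and have no matching upper bound. They leave open whether sophisticated batching does better. They list four limitations of their study: arrival-only policies, symmetric markets, a single class on each side, and exponential patience.

For $0/1$ utilities, Akbarpour, Li and Oveis Gharan [1] show that, without departure information, greedy matching has loss within a constant factor of the optimum. Related results on greedy matching appear in [3, 7, 9].

**Utilities determined by types.** Large markets are then governed by a linear program. Asymptotically optimal policies are given by Aveklouris et al. [8] and He, Wei and Xu [11].

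For markets of arbitrary size with exponential patience, Aouad and Saritaç [4] obtained the fraction $(1-1/e)/4$ of $\mathrm{OPT}$. Arnosti, Niazadeh, Nuti and Simon [5], extending [6], recently obtained $1/2$ of the omniscient optimum, which is best possible for that benchmark [12]. Their $1/2$ is also the best known polynomial-time ratio against $\mathrm{OPT}$; see [15, Table 2]. The ratio $1-1/e+\delta$ is known for bipartite markets in which one side cannot wait [2]. Yan and Varma [15] show that approximating $\mathrm{OPT}$ within some fixed relative error is NP-hard.

### 1.3 New results

The first theorem determines when waiting has no first-order value.

**Theorem 1.**

(a) Suppose every $h_i$ is nonincreasing and $\lambda_i=n\lambda_i^0$. Then, for all utility laws,
$$\mathrm{PRICE}\ge(1-Cn^{-1/5})\,\mathrm{OPT},$$
where $C$ depends only on $\lambda^0,h_-,h_+$.

(b) Suppose a hazard rate $h$ is not nonincreasing. Then there are $\delta,\beta>0$ with the following property. For every large $n$ there is a two-sided market with arrival rates $\delta n$ and $n$, hazard rate $h$ on both sides, and i.i.d. utilities, in which every arrival-only policy has value at most $(1-\beta)\mathrm{OPT}$.

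In both parts the utility laws may depend on $n$. Thus (a) covers light tails, heavy tails and sparse compatibility graphs together, with no regular-variation assumption.

For exponential patience, put $\rho_i=\lambda_i/\mu_i$ and, with $0^0=1$,
$$\mathcal L(p,x)=\sum_ip_i(\lambda_i-\mu_ix_i)+\sum_j\lambda_jE\int_0^\infty\Big(1-\prod_iF_{ij}(u+p_i+p_j\mid\xi)^{x_i}\Big)du,$$
$$V=\sup_{0\le x\le\rho}\ \inf_{p\ge0}\mathcal L(p,x),\qquad \kappa=\frac{\Lambda}{\mu_{\min}\rho_{\min}^2}.$$
When $\lambda=n\lambda^0$ we have $\kappa=O(1/n)$.

**Theorem 2.** With exponential patience,
$$(1-3\kappa^{1/3})V\le\mathrm{PRICE}\le\mathrm{OPT}\le V.$$
One constant price per type suffices for the first inequality. No perturbation is needed if the laws $F_{ij}(\cdot\mid\xi)$ have no atoms in $(0,\infty)$.

**Corollary 3.** Consider buyers and sellers with exponential patience, arrival rates $\lambda_b,\lambda_s$ proportional to $n$, and i.i.d. utilities with any continuous law $F$ of finite mean. A single utility threshold, common to both sides, earns $(1-O(n^{-1/3}))\mathrm{OPT}$, uniformly in $F$. Up to the same factor, $\mathrm{OPT}$ equals
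$$\sup_{0\le z\le\lambda_b\wedge\lambda_s}\int_0^\infty\min\Big\{z,\ \lambda_b\big(1-F(u)^{(\lambda_s-z)/\mu_s}\big)+\lambda_s\big(1-F(u)^{(\lambda_b-z)/\mu_b}\big)\Big\}\,du.$$

So no batching or other online policy improves on the best utility threshold at first order. The common threshold is $p_b+p_s$. This explains the finding in [10] that the two sides of an unbalanced market have the same optimal threshold.

The last theorem has no large-market assumption.

**Theorem 4.** Suppose patience is exponential, there are no contexts, and the utility laws have finite support. Then a randomized arrival-only threshold policy has value at least $\frac59\mathrm{OPT}$. For rational data, such a policy with value at least $(\frac59-\varepsilon)\mathrm{OPT}$ can be computed in time polynomial in the input length and $1/\varepsilon$.

This includes the general model of [4, 5], with non-bipartite compatibility, type-dependent abandonment rates and order-dependent rewards.

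**Ideas used from earlier work.** Bounding the matches of any policy by what newcomers see is in the spirit of [1, 3, 4]. Policies based on constant prices appear in [5, 6]. Lemma 6(a) combines the non-expansiveness of priority matching [13] with the principle that contraction implies concentration [14]. Section 6 uses the linear program of [4]. It follows [5] in turning a lower bound on availability into a policy through a fixed point. Our availability bound differs in exploiting newcomers who are forced to wait.

## 2. Preliminaries

Let $N_t$ be the pool of waiting agents, viewed as a point measure on pairs (type, age). Write $\langle f,x\rangle=\int f\,dx$.

Let $Z_t\supseteq N_t$ consist of all agents whose patience has not expired, matched or not. It is an $M/G/\infty$ system, with on average at most $\lambda_i/h_-$ agents of type $i$. We may suppose that each newcomer draws utilities with all of $Z_t$.

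For prices $p$ and a finite measure $x$, define
$$f_{j,\xi,u}(i,s)=-\ln F_{ij}\big(u+p_i(s)+p_j(0)\mid\xi\big),$$
$$\Phi_p(x)=\sum_j\lambda_jE\int_0^\infty\big(1-e^{-\langle f_{j,\xi,u},x\rangle}\big)\,du.$$
The function $\Phi_p$ is concave and nondecreasing, and $\Phi_p(0)=0$. If $x$ has mass at most an integer $k$, then $\Phi_p(x)\le k\sum_{i,j}\lambda_jEU_{ij}$.

For a pool $N$, the integrand is the probability that a newcomer's best surplus exceeds $u$. So $\Phi_p(N)$ is the expected rate at which positive best surplus arrives.

**Lemma 5.** For any prices $p$ as above and any online policy,
$$W(t)\le E\sum_{a\text{ matched by }t}p(a)+\int_0^tE\,\Phi_p(N_r)\,dr,$$
where $p(a)$ is the price of agent $a$ when it is matched. Equality holds for the price policy $p$.

*Proof.* Consider a matched pair $a,b$, where $b$ arrived later. Then $a$ was in the pool when $b$ arrived. Their utility is the sum of their two prices at that moment and their surplus at that moment. Prices do not decrease before the match is made. The surplus is at most the positive part of the best surplus that $b$ saw on arrival.

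Each agent plays the role of $b$ at most once. Sum over matches and apply the compensation formula for Poisson arrivals. For the price policy every step is an equality. ∎

Now suppose that the utility laws have no atoms in $(0,\infty)$. Extend the arrivals to all real times. The process $Z$ is empty at arbitrarily early and arbitrarily late times. Running the price policy $p$ from these times defines a stationary pool $N$, and the pool started empty eventually coincides with it.

Let $m_p=EN$ be the mean measure, and let $\mathrm{Val}(p)$ be the value of the policy. Type-$i$ agents are matched at rate
$$z_i(p)=\lambda_i-\int h_i(s)\,m_p(i,ds).$$

**Lemma 6.** (a) For every Borel set $D$, $\operatorname{Var}N(D)\le\Lambda/h_-$.

(b) If $p^k\to p$ pointwise, then $m_{p^k}\to m_p$ in total variation, and hence $z(p^k)\to z(p)$.

*Proof.* (a) Run the policy from two pools with the same arrivals, utilities and patience times. We claim that an arrival never enlarges their symmetric difference. If the two decisions agree, this is clear. Otherwise the better of the two choices is an agent absent from the other pool. Removing it shrinks the difference by one, and the other decision enlarges it by at most one.

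Each agent in the difference abandons at rate at least $h_-$. Hence $g_t(\nu)=E[N_0(D)\mid N_{-t}=\nu]$ changes by at most $e^{-h_-t}$ when one agent is added to $\nu$.

The martingale $g_{-r}(N_r)$, $-t\le r\le0$, is driven by a marked point process with continuous compensator. It is therefore purely discontinuous and jumps only at arrivals and abandonments. Each such event changes the pool by one agent, and events occur at mean rate at most $2\Lambda$. Thus
$$\operatorname{Var}N_0(D)\le\operatorname{Var}g_t(N_{-t})+2\Lambda\int_0^te^{-2h_-r}dr\le e^{-2h_-t}E|Z_0|^2+\Lambda/h_-.$$
Let $t\to\infty$.

(b) Finitely many agents arrive between time $0$ and the last earlier time at which $Z$ is empty. Almost surely, none of them has two equal positive surpluses under $p$, or a zero surplus with positive utility. Pairs with utility zero are never matched. So for large $k$, the policies $p^k$ and $p$ make the same decisions during this period. Apply dominated convergence, with the bound $|Z_0|$. ∎

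**Lemma 7.** If $X\ge0$ and $\operatorname{Var}X\le v(EX)^2$, then
$$E(1-e^{-X})\ge\frac{1-e^{-EX}}{1+v}.$$

*Proof.* Let $x=EX>0$. The function $(1-e^{-y})/y=\int_0^1e^{-ry}dr$ is convex and decreasing. The size-biased law of $X$ has mean at most $(1+v)x$. Jensen's inequality under that law gives $E(1-e^{-X})\ge(1-e^{-(1+v)x})/(1+v)$. ∎

By Minkowski's inequality, the hypothesis of Lemma 7 is preserved under nonnegative linear combinations and integrals of such variables.

**Choosing prices to meet targets.** If $p_i(0)\ge P$, then
$$z_i(p)\le2\sum_{k,j}\lambda_j(\lambda_k/h_-)\Pr(U_{kj}>P).$$
So, given targets $t_i>0$, we can fix $P$ such that $p_i(0)\ge P$ implies $z_i(p)<t_i$. Let $[\,\cdot\,]_0^P$ denote projection onto $[0,P]$. For $0\le c_i\le p_i(0)$,
$$c_i=[c_i+z_i(p)-t_i]_0^P\quad\Longrightarrow\quad z_i(p)\le t_i,\ \text{ with equality if }c_i>0.\tag{1}$$
Indeed, $c_i=P$ is impossible, and the other cases are immediate.

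## 3. Exponential patience

**Proof of Theorem 2.** For constant prices, $\Phi_p(x)$ depends only on the masses $x_i$ of the types. It is the second term of $\mathcal L(p,x)$.

*Upper bound.* Take any online policy and any horizon $t$. Put $x_i=t^{-1}\int_0^tEN_r(i)\,dr\le\rho_i$. The expected number of type-$i$ abandonments is $t\mu_ix_i$. So at most $t(\lambda_i-\mu_ix_i)$ type-$i$ agents are matched in expectation. Lemma 5 and Jensen's inequality give $W(t)/t\le\mathcal L(p,x)$ for every $p\ge0$. Hence $\mathrm{OPT}\le V$.

*Lower bound.* Assume first that there are no atoms in $(0,\infty)$. We may assume $\kappa^{1/3}<1/3$. Put $\varepsilon=2\kappa^{1/3}$, fix $0\le x\le\rho$, and set
$$t_i=(1-\varepsilon)(\lambda_i-\mu_ix_i)+\varepsilon\lambda_i/2.$$
By Lemma 6(b) and Brouwer's theorem, the map $p\mapsto([p_i+z_i(p)-t_i]_0^P)_i$ has a fixed point $p$. By (1), its mean pool sizes $m_i$ and match rates satisfy
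$$m_i\ge(1-\varepsilon)x_i+\varepsilon\rho_i/2,\qquad\sum_ip_iz_i(p)\ge(1-\varepsilon)\sum_ip_i(\lambda_i-\mu_ix_i).$$

By Lemma 6(a), $\operatorname{Var}N(i)\le vm_i^2$ with $v=4\kappa/\varepsilon^2=\kappa^{1/3}$. Apply Lemma 7 to each $\langle f_{j,\xi,u},N\rangle$, using monotone convergence if $f_{j,\xi,u}$ takes the value $\infty$. With concavity and monotonicity, this gives
$$E\Phi_p(N)\ge\frac{\Phi_p(m)}{1+v}\ge\frac{1-\varepsilon}{1+v}\,\Phi_p(x).$$
The equality case of Lemma 5 now yields
$$\mathrm{Val}(p)=\sum_ip_iz_i(p)+E\Phi_p(N)\ge(1-3\kappa^{1/3})\inf_{p'\ge0}\mathcal L(p',x).$$
Take the supremum over $x$.

If there are atoms, apply this result to the utilities $U(1+\sigma\zeta)$, with independent $\zeta$ uniform on $[0,1]$. This does not decrease $V$, and it inflates the value of a policy by a factor of at most $1+\sigma$. Let $\sigma\to0$. ∎

**Proof of Corollary 3.** Here a policy with constant prices is the utility threshold policy with threshold $p_b+p_s$. Put $z_i=\lambda_i-\mu_ix_i$ and
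$$H_x(u)=\lambda_b(1-F(u)^{x_s})+\lambda_s(1-F(u)^{x_b}).$$
Then $\mathcal L(p,x)=p_bz_b+p_sz_s+\int_{p_b+p_s}^\infty H_x(u)\,du$. Since $H_x$ is nonincreasing in $u$, the infimum over $p$ is $\int_0^\infty\min\{z_b,z_s,H_x(u)\}\,du$. Since $H_x$ is nondecreasing in $x$, we may take $z_b=z_s$ in the supremum. ∎

**Example.** The model of [1] has one type, $\lambda=n$, $\mu=1$, and Bernoulli$(d/n)$ utilities. In this case
$$V=\max_{0\le x\le n}\min\{(n-x)/2,\ n(1-(1-d/n)^x)\}.$$
So for every $d>0$, the least achievable fraction of abandoning agents converges to the root $\ell$ of $\ell=2e^{-d\ell}-1$.

## 4. Nonincreasing hazard rates: proof of Theorem 1(a)

We price an agent at a constant plus the expected marginal surplus that it would generate during the rest of its life. The hazard-rate condition allows this price to be nondecreasing in age, as Lemma 5 requires.

**Step 0: perturbation.** Replace each utility $U$ by $U(1+\sigma\zeta)\chi$, where $\zeta$ is uniform on $[0,1]$ and $\chi$ is Bernoulli$(1-\sigma)$, all independent. A planner in either market can simulate the other by conditional sampling. The value of any policy changes by at most $2\sigma\sum_{i,j}\lambda_j(\lambda_i/h_-)EU_{ij}$.

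Our final bound will not depend on $\sigma$, so it suffices to treat the perturbed market. There the laws have no atoms in $(0,\infty)$, and $F_{ij}(0\mid\xi)\ge\sigma$. Hence $g_{ij}=-\ln F_{ij}$ is continuous and nonincreasing on $[0,\infty)$, with
$$0\le g_{ij}\le\min\{\ln(1/\sigma),\ (1-F_{ij})/\sigma\}.$$

**Step 1: marginal surplus.** For prices $p$ and $r\ge0$, let
$$\psi_i^p(r)=\sum_j\lambda_jE\int_0^\infty g_{ij}(u+r+p_j(0)\mid\xi)\,e^{-\langle f_{j,\xi,u},m_p\rangle}\,du.$$
This function has three properties.

- It lies between $0$ and $\Psi=\sigma^{-1}\sum_{i,j}\lambda_jEU_{ij}$.
- It is Lipschitz in $r$ with constant $L=\Lambda\ln(1/\sigma)$. This is because $\int_0^\infty(g(u)-g(u+d))\,du\le d\,g(0)$ for nonnegative nonincreasing $g$.
- It is continuous under pointwise convergence of $p$, by Lemma 6(b) and dominated convergence.

Put $\varphi(i,s)=\psi_i^p(p_i(s))$. The tangent-line inequality for $1-e^{-y}$ gives, for every finite measure $x$,
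$$\Phi_p(x)-\langle\varphi,x\rangle\le\Phi_p(m_p)-\langle\varphi,m_p\rangle.\tag{2}$$

**Step 2: a fixed point.** Fix $\varepsilon\in(0,1)$. Take the targets $t_i=(1-\varepsilon)\lambda_i$ and the corresponding $P$ from (1). Put $\bar w=\Psi/h_-$.

Let $K$ be the set of pairs $(c,w)$ in which each $c_i\in[0,P]$ and each $w_i:[0,\infty)\to[0,\bar w]$ is nondecreasing and $(L+h_+)\bar w$-Lipschitz. This set is convex, and it is compact under locally uniform convergence. For $(c,w)\in K$, put $p=c+w$ and
$$\tilde c_i=[c_i+z_i(p)-t_i]_0^P,$$
$$\tilde w_i(s)=\int_0^\infty\exp\Big(-Lt-\int_s^{s+t}h_i\Big)\Big[Lw_i(s+t)+\psi_i^p\big(c_i+w_i(s+t)\big)\Big]dt.$$

The bracket in the last integral is nonnegative. It is nondecreasing in $s$ because $\psi_i^p$ is $L$-Lipschitz. The exponential factor is nondecreasing in $s$ because $h_i$ is nonincreasing. Hence $\tilde w_i$ is nondecreasing. Moreover,
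$$\tilde w_i\le\frac{L\bar w+\Psi}{L+h_-}=\bar w,\qquad\tilde w_i'=(L+h_i)\tilde w_i-Lw_i-\varphi(i,\cdot)\le(L+h_+)\bar w.$$

So the map sends $K$ into itself. It is continuous by Step 1 and dominated convergence. The Schauder–Tychonoff theorem gives a fixed point. For this fixed point, write $m=m_p$. By (1) and the formula for $\tilde w_i'$,
$$w_i'=h_iw_i-\varphi(i,\cdot),\qquad z_i(p)\le(1-\varepsilon)\lambda_i\ \text{ with equality if }c_i>0.\tag{3}$$

**Step 3: comparison with every policy.** Under any online policy, $\langle w,N_t\rangle$ changes through arrivals, aging, abandonment and matching. By (3), aging and abandonment together have drift $-\langle\varphi,N_t\rangle$. Therefore
$$E\sum_{a\text{ matched by }t}w(a)=t\sum_j\lambda_jw_j(0)-\int_0^tE\langle\varphi,N_r\rangle\,dr-E\langle w,N_t\rangle.\tag{4}$$

Put
$$A=\sum_j\lambda_jp_j(0),\qquad B=A+\Phi_p(m)-\langle\varphi,m\rangle.$$
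The constants $c_i$ of the matched agents sum to at most $t\sum_i\lambda_ic_i$ in expectation. Combining this with Lemma 5, (4) and (2) gives
$$\mathrm{OPT}\le B.$$

For the price policy, Lemma 5 is an equality. With (3) and (4), it gives
$$\mathrm{Val}(p)=B-\varepsilon\sum_i\lambda_ic_i-\big(\Phi_p(m)-E\Phi_p(N)\big).\tag{5}$$

Taking $x=0$ in (2) shows that $A\le B$. The left side of (4) is nonnegative, so $\langle\varphi,m\rangle\le A$. Thus
$$\sum_i\lambda_ic_i\le A\le B,\qquad\Phi_p(m)\le B.\tag{6}$$

**Step 4: fluctuations.** Let $\delta=\varepsilon/(2h_+)$. By (3), at least a fraction $\varepsilon$ of each type abandons. At most a fraction $h_+\delta=\varepsilon/2$ has patience below $\delta$. So at least a fraction $\varepsilon/2$ stays in the pool until age $\delta$, and Little's law gives
$$m(\{i\}\times[0,\delta])\ge\varepsilon^2\lambda_i/(4h_+).$$
By Lemma 6(a), every count $N(\{i\}\times[0,s])$ with $\delta\le s\le\infty$ satisfies the hypothesis of Lemma 7, with
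$$v=\frac{16h_+^2\Lambda}{h_-\varepsilon^4\lambda_{\min}^2}.$$

Let $\hat f_{j,\xi,u}(i,s)=f_{j,\xi,u}(i,s\vee\delta)$. This function is nonincreasing in $s$ and constant on $[0,\delta]$. Hence $\langle\hat f_{j,\xi,u},N\rangle$ is a nonnegative mixture of those counts, and Lemma 7 applies to it.

By (3), $p_i'\le h_+p_i$. Therefore
$$p_i(\delta)-p_i(0)\le(e^{\varepsilon/2}-1)p_i(0)\le d:=\varepsilon A/\lambda_{\min}.$$
It follows that $f_{j,\xi,u+d}\le\hat f_{j,\xi,u}\le f_{j,\xi,u}$. Consequently
$$E\Phi_p(N)\ge\frac1{1+v}\sum_j\lambda_jE\int_0^\infty\big(1-e^{-\langle\hat f_{j,\xi,u},m\rangle}\big)du\ge\frac{\Phi_p(m)-\Lambda d}{1+v}.$$

Substituting into (5) and using (6),
$$\mathrm{Val}(p)\ge\big(1-\varepsilon-\varepsilon\Lambda/\lambda_{\min}-v\big)B.$$
When $\lambda=n\lambda^0$, we have $v=O(n^{-1}\varepsilon^{-4})$. Take $\varepsilon=n^{-1/5}$. ∎

## 5. Waiting pays otherwise: proof of Theorem 1(b)

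Choose $s_1<s_2$ with $h(s_1)<h(s_2)$.

**A single agent.** Consider an agent with hazard rate $h$. It receives offers worth $1$ at rate $c$ and offers worth $b\in(0,1)$ at rate $\gamma$. It may accept one offer, and only at the moment the offer is made. Its optimal expected reward from age $s$ satisfies
$$J_\gamma(s)=\int_0^\infty e^{-(c+\gamma)t-\int_s^{s+t}h}\,\big[c+\gamma\max\{b,J_\gamma(s+t)\}\big]\,dt.$$
In particular $J_\gamma$ is continuous. An optimal rule accepts an offer exactly when it is worth at least $J_\gamma$ at the current age.

For $\gamma=0$,
$$c\,(1-J_0(s))=\int_0^\infty c\,h(s+t)\,e^{-ct-\int_s^{s+t}h}\,dt\longrightarrow h(s)\qquad(c\to\infty).$$
Fix $c$ with $J_0(s_1)>J_0(s_2)$, and fix $b$ strictly between these two values. We have $0\le J_\gamma-J_0\le\gamma/h_-$, since $\gamma/h_-$ bounds the probability of ever receiving a $b$-offer. So we can fix $\gamma>0$ with
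$$J_\gamma(s_1)>b>J_\gamma(s_2).\tag{7}$$

**The market.** Buyers arrive at rate $\delta n$ and sellers at rate $n$, where $n\ge c+\gamma$. A buyer–seller pair has utility $1$ with probability $c/n$, utility $b$ with probability $\gamma/n$, and utility $0$ otherwise.

Imagine that one buyer has exclusive access to all sellers whose patience has not expired. Later sellers make offers exactly as in the single-agent problem. In steady state, the earlier sellers supply a Poisson collection of initial offers, whose law depends on neither $n$ nor $\delta$. Put
$$r=E\max\{J_\gamma(0),\ \text{best initial offer}\}.$$

Under an arrival-only policy, a buyer can accept an offer only when it is made. Given its age, its future offers and residual patience are independent of everything the planner knows. So every arrival-only policy has value at most $\delta nr$.

**A better rule.** Let the imagined buyer follow the optimal rule, with one change. On reaching age $s_2$, it accepts a previously declined $b$-offer if that seller is still present. Whenever this happens, it gains $b-J_\gamma(s_2)>0$ in conditional expectation.

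This happens with positive probability. It suffices that the only offer before age $s_2$ is a $b$-offer at an age near $s_1$, which is declined by (7), and that both agents survive. So the new rule earns some $r'>r$, independent of $n$ and $\delta$.

Now let every buyer follow the new rule among the sellers actually available. Call a buyer and a seller adjacent if their patience intervals overlap and their utility is positive. A buyer fares exactly as with exclusive access unless an adjacent seller is also adjacent to another buyer. By the Mecke formula, the expected number of such pairs (seller, other buyer) is at most
$$\delta(c+\gamma)^2E[(\tau_1+\tau_2)(\tau_2+\tau_3)]=:C'\delta,$$
where the $\tau_k$ are independent patience times.

Utilities are at most $1$, so $\mathrm{OPT}\ge\delta n(r'-C'\delta)$. Choose $\delta$ with $r'-C'\delta>r$. ∎

## 6. Beating one half in every market: proof of Theorem 4

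### 6.1 The linear program and the policy

Let $\pi_{iju}=\Pr(U_{ij}=u)$, for $u$ in the support of $U_{ij}$. Let $\mathrm{LP}$ be the maximum of $\sum u\,x_{iju}$ over $x_{iju},n_i\ge0$, subject to
$$x_{iju}\le\lambda_j\pi_{iju}n_i,\qquad\mu_in_i+\sum_{j,u}x_{iju}+\sum_{k,u}x_{kiu}=\lambda_i.$$

Then $\mathrm{OPT}\le\mathrm{LP}$. To see this, fix a policy and a horizon. Let $n_i$ be the time-averaged mean number of waiting type-$i$ agents. Let $x_{iju}$ be the mean rate of matches of utility $u$ between an earlier type-$i$ agent and a later type-$j$ agent. The first constraint holds because the earlier agent was waiting when the later one arrived. The second holds with "$\le$", and increasing $n_i$ makes it an equality.

Fix an optimal solution. Any ratio with $n_i=0$ in the denominator is read as $0$. Put
$$a_j=\frac1{\lambda_j}\sum_{i,u}x_{iju}\in[0,1],\qquad d_i=\mu_i+\frac1{n_i}\sum_{j,u}x_{iju}.$$
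The second constraint becomes
$$n_id_i=\lambda_i(1-a_i).\tag{8}$$

Let $\theta(a)=\max\{\frac34,\frac{2+3a}5\}$ and $\theta_j=\theta(a_j)$. Given thresholds $\tau_j\ge0$, the policy treats a newcomer of type $j$ as follows.

1. With probability $1-\theta_j$, the newcomer joins the pool at once.
2. Otherwise, each waiting agent of type $i$ and utility $u$ is *marked* independently with probability $x_{iju}/(\lambda_j\pi_{iju}n_i)$.
3. The newcomer takes the best marked agent if its utility exceeds $\tau_j$. Failing that, it joins the pool.

The vector $N=(N_i)$ of pool sizes is a Markov chain, which we take in stationarity. Each transition changes one coordinate by one. Let $B_i(N)$ and $D_i(N)$ be the rates at which $N_i$ increases and decreases. In this section, $z_i$ denotes the rate at which type-$i$ agents are matched *on arrival*. Then
$$(1-\theta_i)\lambda_i\le B_i\le\lambda_i,\qquad EB_i=\lambda_i-z_i,\qquad D_i\le d_iN_i.\tag{9}$$
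The last bound holds because a waiting agent leaves only if it abandons or is marked.

### 6.2 A lower bound on availability

Put $\alpha=5/9$ and $y_0=\ln(9/5)=0.58778\ldots$, and define
$$R(y)=\begin{cases}e^{-y},&0\le y\le y_0,\\ \alpha\, e^{-\frac35(y-y_0)},&y_0\le y\le1.\end{cases}$$
Then $R(1)=0.43382\ldots$.

**Lemma 8.** Let $a,y\in[0,1]$.

(i) $\theta(y)(1-R(y))\ge\alpha y$.

(ii) If $y<y_0$, or if $y>y_0$ and $a\le\frac7{12}$, then $-(1-a)R'(y)\le R(y)-\alpha a$.

(iii) If $y>y_0$ and $a>\frac7{12}$, then $-(1-a)R'(y)=(1-\theta(a))R(y)$.

*Proof.* (i) The function $1-R$ is concave on each of its two pieces. For $y\le y_0$ this gives
$$\theta(y)(1-R(y))\ge\frac34\cdot\frac{4y}{9y_0}\ge0.567y.$$
On $[y_0,1]$ we have $1-R(y)\ge0.27+0.295y$, by checking the two endpoints. Hence, on that interval,
$$\theta(y)(1-R(y))\ge(0.4+0.6y)(0.27+0.295y)=0.108+0.28y+0.177y^2.$$
The right side is at least $(0.28+2\sqrt{0.108\cdot0.177})\,y\ge0.556y$.

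(ii) For $y<y_0$, the claim follows from $R(y)\ge\alpha$. For $y>y_0$, it is equivalent to $R(y)\ge5\alpha a/(2+3a)$. When $a\le7/12$, the right side is at most $35/81<R(1)$.

(iii) Here $1-\theta(a)=\frac35(1-a)$. ∎

**Lemma 9.** Let $q_i\in[0,1]$ and $y=\sum_in_iq_i\le1$. There are numbers $c_i(q)\ge0$, independent of the thresholds, such that $\sum_i\lambda_ic_i(q)\le1$, $c_i(0)=0$, and
$$1-E\prod_i(1-q_i)^{N_i}\ \ge\ 1-R(y)+\sum_ic_i(q)\,(\alpha a_i\lambda_i-z_i).$$

*Proof.* For $t\ge0$, put
$$q_i(t)=q_ie^{-d_it},\qquad G_t(N)=\prod_i(1-q_i(t))^{N_i},\qquad M(t)=EG_t(N).$$
By stationarity, the generator applied to $G_t$ has mean zero. With $e_i$ the $i$th unit vector, this gives
$$\sum_iq_i(t)E[B_iG_t(N)]=\sum_iq_i(t)E[D_iG_t(N-e_i)]\le\sum_id_iq_i(t)E[N_iG_t(N-e_i)]=M'(t).$$

Since $0\le G_t\le1$, (9) gives two lower bounds:
$$E[B_iG_t]\ge\lambda_iM(t)-z_i,\qquad E[B_iG_t]\ge(1-\theta_i)\lambda_iM(t).$$

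Let $y(t)=\sum_in_iq_i(t)$. Let $I(t)$ be the set of all types when $y(t)\le y_0$, and $\{i:a_i\le7/12\}$ otherwise. We use the first bound for $i\in I(t)$ and the second for the other types. With
$$k(t)=\sum_{i\in I(t)}\lambda_iq_i(t)+\sum_{i\notin I(t)}(1-\theta_i)\lambda_iq_i(t),$$
we obtain
$$M'(t)\ge k(t)M(t)-\sum_{i\in I(t)}q_i(t)z_i.\tag{10}$$

By (8), $-y'(t)=\sum_i\lambda_i(1-a_i)q_i(t)$. So Lemma 8(ii) and (iii) give, for almost every $t$,
$$\frac d{dt}R(y(t))\le k(t)R(y(t))-\sum_{i\in I(t)}q_i(t)\,\alpha a_i\lambda_i.\tag{11}$$

Subtract (11) from (10), multiply by $\exp(-\int_0^tk)$, and integrate over $[0,\infty)$. Both $M(t)$ and $R(y(t))$ tend to $1$ as $t\to\infty$. The result is
$$R(y)-M(0)\ge\sum_ic_i(q)(\alpha a_i\lambda_i-z_i),$$
where
$$c_i(q)=\int_0^\infty\mathbf 1_{\{i\in I(t)\}}\,q_i(t)\,e^{-\int_0^tk}\,dt.\tag{12}$$
Finally, $\sum_i\lambda_ic_i(q)\le\int_0^\infty k(t)e^{-\int_0^tk}dt\le1$. ∎

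### 6.3 Choosing the thresholds

Let
$$q_i^{j,u}=\frac{\sum_{u'>u}x_{iju'}}{\lambda_jn_i}.$$
This is the probability that, in step 2, a type-$j$ newcomer marks a given type-$i$ agent with utility above $u$. Put $y_j(u)=\sum_in_iq_i^{j,u}$. Then
$$y_j(u)\le a_j,\qquad \mathrm{LP}=\sum_j\lambda_j\int_0^\infty y_j(u)\,du.$$

The value of the policy is
$$\mathrm{Val}(\tau)=\sum_j\tau_jz_j+\sum_j\lambda_j\theta_j\int_{\tau_j}^\infty\Big(1-E\prod_i(1-q_i^{j,u})^{N_i}\Big)du.\tag{13}$$

For $\varepsilon\in[0,1)$, define a map $T$ and a norm by
$$(T\tau)_i=(1-\varepsilon)\sum_j\lambda_j\theta_j\int_{\tau_j}^\infty c_i(q^{j,u})\,du,\qquad\|\tau\|=\sum_i\lambda_i|\tau_i|.$$

Multiply the nonnegative integrands in (13) by $1-\varepsilon$ and apply Lemma 9. Since $\theta_j\ge\theta(y_j(u))$, Lemma 8(i) gives
$$\mathrm{Val}(\tau)\ge\sum_j\tau_jz_j+(1-\varepsilon)\alpha\sum_j\lambda_j\int_{\tau_j}^\infty y_j(u)\,du+\sum_i(T\tau)_i(\alpha a_i\lambda_i-z_i).$$

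Replacing $T\tau$ by $\tau$ in the last sum costs at most $\|\tau-T\tau\|$, because $|\alpha a_i\lambda_i-z_i|\le\lambda_i$. The unknown rates $z_i$ then cancel. Since $a_j\tau_j\ge\int_0^{\tau_j}y_j(u)\,du$, we conclude that
$$\mathrm{Val}(\tau)\ge(1-\varepsilon)\,\alpha\,\mathrm{LP}-\|\tau-T\tau\|.\tag{14}$$

The map $T$ is continuous and sends the box $\prod_i[0,(T0)_i]$ into itself. Taking $\varepsilon=0$, Brouwer's theorem and (14) give a policy with value at least $\frac59\mathrm{LP}\ge\frac59\mathrm{OPT}$.

**Computation.** Take $\varepsilon>0$. The bound $\sum_i\lambda_ic_i\le1$ gives
$$\|T\tau-T\tau'\|\le(1-\varepsilon)\|\tau-\tau'\|.$$

Let $\ell$ be the input length. An optimal solution of the linear program, with $\mathrm{poly}(\ell)$ bits, can be found in polynomial time. If $\mathrm{LP}=0$ there is nothing to prove. Otherwise $\mathrm{LP}\ge2^{-\mathrm{poly}(\ell)}$ and $\|T0\|\le2^{\mathrm{poly}(\ell)}$. So $\mathrm{poly}(\ell,1/\varepsilon)$ iterations of $T$, carried out with polynomially many bits, reach $\|\tau-T\tau\|\le\varepsilon\,\mathrm{LP}/3$. By (14), the value is then at least $(\frac59-\varepsilon)\mathrm{LP}$.

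It remains to evaluate $T$. The vectors $q^{j,u}$ are step functions of $u$, so only polynomially many integrals (12) are needed. In each, the set $I(t)$ changes at most once, at a time found by bisection. After a time shift, the integrand on each of the two pieces has the form
$$C\,e^{-d_it}\exp\Big(-\sum_kb_k(1-e^{-d_kt})\Big),\qquad 0\le C\le1,\quad b_k\ge0.$$
This function is analytic and bounded by $1$ on $\operatorname{Re}t>0$, and it decays exponentially along the real axis. Discard an exponentially short initial interval and an exponentially small tail, and integrate Taylor expansions on the remaining dyadic intervals. This gives $b$ bits of accuracy in time $\mathrm{poly}(\ell,b)$. ∎

## 7. What remains open

The prices in Theorems 1 and 2 come from fixed-point theorems, and we give no polynomial-time algorithm for them. We do not claim that the exponents $1/5$ and $1/3$, or the constant $5/9$, are optimal. Our proofs use hazard rates bounded away from zero and infinity. When the hazard rate increases somewhere, Theorem 1(b) shows that an optimal policy may have to delay matches, but it does not identify that policy.

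## References

1. M. Akbarpour, S. Li, S. Oveis Gharan. Thickness and information in dynamic matching markets. *Journal of Political Economy* 128 (2020).
2. A. AmaniHamedani, A. Aouad, T. Pollner, A. Saberi. Improved approximations for stationary bipartite matching: beyond probabilistic independence. arXiv:2411.08218.
3. R. Anderson, I. Ashlagi, D. Gamarnik, Y. Kanoria. Efficient dynamic barter exchange. *Operations Research* 65 (2017).
4. A. Aouad, Ö. Saritaç. Dynamic stochastic matching under limited time. *Operations Research* 70 (2022).
5. N. Arnosti, R. Niazadeh, P. Nuti, F. Simon. Dynamic matching with abandonment: optimal guarantees via static priority policies. arXiv:2610.12991.
6. N. Arnosti, F. Simon. Greedy dynamic matching. arXiv:2507.04551.
7. I. Ashlagi, A. Nikzad, P. Strack. Matching in dynamic imbalanced markets. *Review of Economic Studies* 90 (2023).
8. A. Aveklouris, L. DeValve, M. Stock, A. R. Ward. Matching impatient and heterogeneous demand and supply. arXiv:2102.02710.
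9. J. Bäumler, M. Bullinger, S. Kober, D. Zhu. Superiority of instantaneous decisions in thin dynamic matching markets. arXiv:2206.10287.
10. J. H. Blanchet, M. I. Reiman, V. Shah, L. M. Wein, L. Wu. Asymptotically optimal control of a centralized dynamic matching market with general utilities. *Operations Research* 70 (2022); arXiv:2002.03205.
11. S. He, Y. Wei, J. Xu. Longest-queue policies in dynamic matching with abandonments. arXiv:2611.01431.
12. K. Kessel, A. Saberi, A. Shameli, D. Wajc. The stationary prophet inequality problem. arXiv:2107.10516.
13. P. Moyal, A. Bušić, J. Mairesse. On the sub-additivity of stochastic matching. arXiv:2305.00187.
14. Y. Ollivier. Ricci curvature of Markov chains on metric spaces. *Journal of Functional Analysis* 256 (2009).
15. C. Yan, S. M. Varma. Impatience makes matching NP-hard. arXiv:2611.20234.
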